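\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\spa}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Embedded flexible spherical cross-polytopes]{Embedded flexible spherical cross-polytopes: classification and sharp size bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

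\begin{document}

\begin{abstract}
In 2015 Gaifullin constructed embedded flexible cross-polytopes with non-constant volumes in the open hemispheres of all dimensions. We determine which flexible spherical cross-polytopes are embedded: a complete flexion has an embedded position if and only if its volume is non-constant. Every flexible spherical cross-polytope in generic position becomes embedded after some of its vertices are replaced by their antipodes. An embedded flexible polyhedron in an open hemisphere of~$\bS^n$, $n\ge3$, has at least $2n$ vertices. One with exactly $2n$ vertices is a cross-polytope, and it can be found in a closed ball of radius~$r$ if and only if $r>\arccos(1/\sqrt{n-1})$. We also show that Gaifullin's examples are embedded for all finite values of the parameter.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bS^n$ be the unit sphere in~$\R^{n+1}$, and let $\sigma_n$ be its volume. A closed polyhedral hypersurface is \textit{flexible} if its shape can change continuously while its faces stay rigid, and \textit{embedded} if it has no self-intersections. Precise definitions are given in Section~\ref{sec_few}.

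The flexible octahedra in Euclidean three-space were found by Bricard~\cite{Bri97}. None of them is embedded, and the first embedded flexible polyhedron is due to Connelly~\cite{Con77}. The $n$-dimensional analogue of an octahedron is a \textit{cross-polytope}. It has vertices $\ba_1,\dots,\ba_n,\bb_1,\dots,\bb_n$, and its faces are spanned by the sets of vertices that contain none of the \textit{diagonals} $\{\ba_k,\bb_k\}$. Gaifullin~\cite{Gai14a} classified flexible cross-polytopes in all spaces of constant curvature. A geometric treatment of their simplest Euclidean type was recently given by Stachel~\cite{Sta26}.

The Bellows Conjecture says that a flexion preserves the volume. In dimensions $n\ge3$ it holds in Euclidean spaces~\cite{Sab96,Gai14b} and in Lobachevsky spaces~\cite{Gai15b,Li26}. In spheres it holds if the edges are shorter than a constant depending on the combinatorial type~\cite{Gai17}, but it fails in general. Suspensions of flexible polygons are trivial counterexamples, and to exclude them one asks the polyhedron to lie in an open hemisphere. Alexandrov~\cite{Ale97} found a self-intersecting counterexample of this kind in~$\bS^3$. Gaifullin~\cite[Theorem~1.1]{Gai15a} then constructed, for every $n\ge2$, a flexible cross-polytope~$P_u$, $u\in\overline\R=\R\cup\{\infty\}$, such that $P_0$ is a great sphere, $P_u$ lies in an open hemisphere for $u\ne0,\infty$, and $P_u$ is embedded for $|u|<\delta$, where $\delta>0$ is small.

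These examples are shown to be embedded only when they are close to a great sphere. One may ask how small such a polyhedron can be, whether fewer vertices would suffice, and which of the cross-polytopes of~\cite{Gai14a} are embedded. As noted in~\cite{Gai15a}, the last question is not answered by the algebraic classification. We settle all three. Put
$$
r_n=\arccos\frac1{\sqrt{n-1}}\,,\qquad\text{so that }r_3=\frac\pi4\,.
$$

\begin{theorem}\label{thm_main}
Let $n\ge3$.
\begin{enumerate}
\item Let $P$ be a position of a flexible polyhedron in~$\bS^n$ that is embedded and lies in an open hemisphere. Then $P$ has at least $2n$ vertices. If it has exactly $2n$ vertices, then it is a cross-polytope, its volume is non-constant during the flexion, it has an edge of length at least~$\pi/2$, and it is not contained in a closed ball of radius~$r_n$.
\item For every $\varepsilon>0$ there is a flexible cross-polytope $P_u$, $u\in\overline\R$, with all edges shorter than $\pi/2+\varepsilon$, such that $P_u$ lies in an open hemisphere for every~$u$, is embedded for every $u\ne0,\infty$, and lies in a ball of radius $r_n+\varepsilon$ for all sufficiently large~$|u|$.
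\end{enumerate}
\end{theorem}

The lower bounds come from a classification, for which we need some terminology. Faces of dimension $n-2$ are called \textit{ridges}, and $\psi_F$ is the oriented dihedral angle at a ridge~$F$. The $k$th \textit{equator}~$E_k$ of a cross-polytope consists of the $2^{n-1}$ ridges that contain neither~$\ba_k$ nor~$\bb_k$. It is \textit{round} if, as an abstract complex, it has a homeomorphism onto~$\bS^{n-2}$ that is isometric on every ridge. A position is \textit{generic} if no dihedral angle is $0$ or~$\pi$. Near a generic position a flexion of a cross-polytope extends uniquely to a periodic analytic one (Lemma~\ref{lem_complete}), which we call \textit{complete}. We denote by $\CV\in\R/\sigma_n\Z$ the generalized oriented volume~\cite[Sect.~7.4]{Gai15a}. For an embedded polyhedron it is represented by the volume of a region bounded by the polyhedron.

\begin{theorem}\label{thm_class}
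Along every complete flexion of a cross-polytope in~$\bS^n$, $n\ge2$, we have
\begin{equation}\label{eq_girard}
\dd\CV=\frac{\sigma_n}{2^n\pi}\sum_F\dd\psi_F,
\end{equation}
the sum being taken over all ridges. The flexion has an embedded position if and only if $\CV$ is non-constant. In this case one of the equators is round.
\end{theorem}

For $n=2$, formula~\eqref{eq_girard} is the differential of the classical expression for the area in terms of the angle excess. The next theorem says exactly which generic positions are embedded. We call a cross-polytope \textit{convex along}~$E_k$ if the numbers $\sin\psi_F$, $F\subset E_k$, all have the same sign.

\begin{theorem}\label{thm_pos}
Let $P$ be a generic position of a flexible cross-polytope in~$\bS^n$, $n\ge2$, and fix a direction of the flexion. The diagonals can be numbered so that, for every cross-polytope~$P'$ obtained from~$P$ by replacing some (possibly none) of its vertices by their antipodes, the following are equivalent:
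\begin{enumerate}
\item $P'$ is embedded;
\item $P'$ is convex along some equator;
\item for some $p$, $0\le p\le n$, the first $p$ diagonals of~$P'$ are lengthening and the others are shortening.
\end{enumerate}
Exactly $(n+1)2^n$ of the $4^n$ cross-polytopes~$P'$ are embedded, and at least one of these lies in an open hemisphere.
\end{theorem}

Thus every family in the spherical classification of~\cite{Gai14a}, elliptic as well as rational, gives embedded flexible polyhedra in an open hemisphere. For example, the exotic octahedra have non-constant volume after any replacement of vertices by antipodes~\cite{Gai25}. By Theorem~\ref{thm_pos} they yield counterexamples to the Modified Bellows Conjecture of~\cite{Gai15a} that are embedded in an open hemisphere of~$\bS^3$. For Gaifullin's original family we obtain the following.

\begin{cor}\label{cor_delta}
In\/ \cite[Theorem~1.1]{Gai15a} one can take $\delta=\infty$. As $u$ runs over~$\R$, the volume bounded by~$P_u$ takes every value in $(0,\sigma_n)$ exactly once. No complete flexion of a cross-polytope consists entirely of embedded positions.
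\end{cor}

Our proofs do not use the classification of~\cite{Gai14a}, although the lemmas of Section~\ref{sec_complete} overlap with it. Like Bricard and Gaifullin, we work with the spherical quadrangles that are the links of faces of dimension $n-3$. We let the cosine of one diagonal tend to infinity in the complex plane, and obtain a folding of the corresponding equator into~$\bS^{n-2}$. Passing to infinity to get signed relations on the volumes of ridges is an idea of Connelly~\cite{Con78}, developed in~\cite{GGLS22} and, in all dimensions, in~\cite{Li26}. For cross-polytopes of the simplest type these relations, and their use in Schl\"afli's formula, are due to Gaifullin~\cite[Theorems~7.6 and~7.8]{Gai15a}. The new point is that the signs in these relations also govern self-intersections, by means of a linear order on the diagonals (Section~\ref{sec_embed}). The size bounds of Theorem~\ref{thm_main} are not claimed for polyhedra with more than $2n$ vertices.

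\section{Flexible polyhedra with few vertices}\label{sec_few}

Let $K$ be an oriented $(n-1)$-dimensional pseudo-manifold. Thus $K$ is a finite simplicial complex in which every simplex lies in a facet (an $(n-1)$-simplex), every ridge lies in exactly two facets, and any two facets are joined by a chain of facets adjacent along ridges. A \textit{polyhedron} is a map $P\colon K\to\bS^n$ that takes the vertices of every simplex to linearly independent vectors, and takes the simplex homeomorphically onto their spherical convex hull. It is \textit{embedded} if $P$ is injective, which is an open condition. A \textit{flexible polyhedron} is a continuous family~$P_u$, with $u$ in an interval, that has constant edge lengths and is not induced by isometries of~$\bS^n$ on any subinterval.

The \textit{link} of a face~$G$ is the spherical polyhedron obtained by projecting the faces containing~$G$ to $(\spa G)^\perp$. During a flexion its edge lengths are constant, and its dihedral angles are dihedral angles of~$P_u$. The oriented angles $\psi_F\in\R/2\pi\Z$ are defined as in~\cite[Sect.~2]{Gai15a}. The two facets at~$F$ overlap when $\psi_F=0$ and continue each other when $\psi_F=\pi$.

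\begin{prop}\label{prop_few}
Let $P_u$ be a flexible polyhedron in~$\bS^n$, $n\ge2$, such that $P_{u_0}$ is embedded and lies in an open hemisphere. Then $K$ has at least $2n$ vertices. If it has exactly $2n$ vertices, then $P_u$ is a cross-polytope, and none of its diagonals has constant length near~$u_0$.
\end{prop}

\begin{proof}
Say that a ridge \textit{moves} if its dihedral angle is constant in no neighbourhood of~$u_0$, and that a pair of vertices \textit{moves} if their distance has this property. A ridge moves exactly when the pair of vertices opposite to it does. Some ridge moves, since otherwise $P_u$ would be rigid near~$u_0$. Let $Z$ be the set of vertices of the moving ridges. All spans below are taken at~$u_0$. We prove the following claim by induction on~$n$, without assuming that the facets of~$K$ are joined by chains.

\textit{If $P_{u_0}$ is embedded, and $Z$ is non-empty and lies in an open hemisphere, then the spans of the moving ridges have zero intersection, and there are $n$ disjoint moving pairs.}

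The set~$Z$ has at least two elements. This is clear for $n\ge3$. For $n=2$ it holds because a polygon cannot have just one moving angle. Since $P_{u_0}$ is injective, the pointed cone generated by~$Z$ has at least two extreme rays. Let $\bv\in Z$ span one of them. Then the spans of the moving ridges containing~$\bv$ intersect in~$\R\bv$, and there are $n-1$ disjoint moving pairs among the neighbours of~$\bv$. For $n=2$ this is obvious. For $n\ge3$ it is the inductive hypothesis for the link of~$\bv$. The hypothesis applies because this link is embedded, and some linear functional vanishes at~$\bv$ and is positive on $Z\setminus\{\bv\}$. Using two different extreme rays, we get the first assertion of the claim.

Hence there is a moving ridge~$F$ with $\bv\notin\spa F$. Suppose that $\bv$ had constant distances, near~$u_0$, to all vertices of the two facets at~$F$. Then both facets would make constant angles with the simplex spanned by $F$ and~$\bv$, and $F$ would not move. So $\bv$ forms a moving pair with some vertex. This vertex is not a neighbour of~$\bv$, so we have an $n$th pair disjoint from the others. The claim is proved.

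A moving pair is not an edge. If there are just $2n$ vertices, then $K$ is therefore a subcomplex of the cross-polytope whose diagonals are the $n$ pairs. Every ridge of~$K$ lies in two facets of~$K$, so $K$ is the whole cross-polytope.
\end{proof}

\section{Complete flexions}\label{sec_complete}

From now on we consider cross-polytopes, and we put $x_k=\langle\ba_k,\bb_k\rangle$. The ridges of~$E_k$ are said to have \textit{type}~$k$. For such a ridge~$F$, projecting $\ba_k$ and~$\bb_k$ to $(\spa F)^\perp$ gives
\begin{equation}\label{eq_cos}
x_k=\frac{M_F+m_F}2+\frac{M_F-m_F}2\cos\psi_F,\qquad
|\sin\psi_F|=\frac{2\sqrt{q_F(x_k)}}{M_F-m_F}\,,
\end{equation}
where $m_F<M_F$ depend only on the edge lengths, and $q_F(x)=(x-m_F)(M_F-x)$. Let $m_k=\max m_F$ and $M_k=\min M_F$, taken over the ridges of type~$k$. A position is generic if and only if $m_k<x_k<M_k$ for all~$k$.

For $i\ne k$, an \textit{$(i,k)$-face} is a face~$G$ with one vertex of each index other than $i$ and~$k$. (It is empty if $n=2$.) Its link is a quadrangle $ABCD$ in~$\bS^2$, where $A,B,C,D$ are the normalized projections of $\ba_i,\ba_k,\bb_i,\bb_k$. The numbers $\xi_i=\langle A,C\rangle$ and $\xi_k=\langle B,D\rangle$ are increasing affine functions of $x_i$ and~$x_k$ respectively, with coefficients depending only on $G$ and the edge lengths. In a generic position they lie in $(-1,1)$.

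Write $[\,\cdot\,]$ for the determinant in $(\spa G)^\perp$. For a suitable orientation of this space, $[DAB]$, $[ABC]$, $[BCD]$, $[CDA]$ are positive constant multiples of the sines of the oriented dihedral angles at the ridges $G\ba_i$, $G\ba_k$, $G\bb_i$, $G\bb_k$ respectively. Cramer's rule gives
\begin{equation}\label{eq_cramer}
[BCD]\,A+[DAB]\,C=[CDA]\,B+[ABC]\,D.
\end{equation}
Writing $[DAB][BCD]=-[ABD][CBD]$ as a determinant of scalar products, we get
$$
[DAB][BCD]=(\xi_k^2-1)\xi_i+\ell(\xi_k),
$$
where $\ell$ is an affine function with constant coefficients. Put $F=G\ba_i$, $F'=G\bb_i$, and $c=\dd\xi_k/\dd x_k$. The Gram determinants $[DAB]^2$ and $[BCD]^2$ are quadratic in~$\xi_k$ with leading coefficient~$-1$, so they equal $c^2q_F(x_k)$ and $c^2q_{F'}(x_k)$. Thus in a generic position
\begin{equation}\label{eq_key}
\xi_i=\frac{e\,c^2\sqrt{q_F(x_k)}\sqrt{q_{F'}(x_k)}-\ell(\xi_k)}{\xi_k^2-1}\,,\qquad e=\sign(\sin\psi_F\sin\psi_{F'}).
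\end{equation}

We keep the facet $[\ba_1\dots\ba_n]$ fixed during flexions.

\begin{lem}\label{lem_complete}
Near a generic position, a flexible cross-polytope runs along a periodic real analytic flexion with nowhere vanishing velocity, which is unique up to reparametrization. For each~$k$, this flexion has a parameter $t\in\R$ such that
\begin{equation}\label{eq_t}
x_k=\frac{M_k+m_k}2+\frac{M_k-m_k}2\cos t.
\end{equation}
For $F$ of type~$k$, the function $\sin\psi_F$ has simple zeros at the points where $x_k\in\{m_F,M_F\}$, and no other zeros.
\end{lem}

\begin{proof}
Near the given position the signs of all $\sin\psi_F$ are constant. So by~\eqref{eq_cos} the sines of the angles of type~$k$ are constant multiples of $\sqrt{q_F(x_k)}$. The vertex~$\bb_k$ is an affine function of $x_k$ and one of these sines. For $i\ne k$, take the $(i,k)$-face contained in the fixed facet. The vector~$C$, and hence~$\bb_i$, is determined by the constants $\langle C,B\rangle$, $\langle C,D\rangle$ and by $[BCD]$. Thus every vertex is a rational function of $x_k$ and the roots $\sqrt{q_F(x_k)}$, with a denominator of the form $1-\xi_k^2$. In particular $x_k$ is not constant, and these functions satisfy the equations of the unit sphere and of the edge lengths for all $x_k$ in some interval.

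Substitute~\eqref{eq_t}. Then $\sqrt{M_k-x_k}$ and $\sqrt{x_k-m_k}$ become constant multiples of $\sin(t/2)$ and $\cos(t/2)$. The factors $\sqrt{M_F-x_k}$ with $M_F>M_k$ and $\sqrt{x_k-m_F}$ with $m_F<m_k$ are positive and analytic in~$t$. So the vertices become $4\pi$-periodic meromorphic functions of $t\in\R$ that satisfy the same equations. Being unit vectors, they have no poles. The formulae for $\sin\psi_F$ persist by analyticity, which gives the last assertion.

The velocity is non-zero for $t\notin\pi\Z$ because $\dd x_k/\dd t\ne0$, and for $t\in\pi\Z$ because some $\sin\psi_F$ has a simple zero. Finally, two periodic regular analytic curves with a common arc coincide up to reparametrization, as one sees by using the arc length. So the flexion is unique and does not depend on~$k$.
\end{proof}

This is the \textit{complete flexion}. Only finitely many of its positions are not generic, and at a generic position all derivatives~$x_k'$ are non-zero.

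\begin{lem}\label{lem_signs}
Let $P$ be a generic position of a complete flexion, and let $i\ne k$. The sign~$e$ in~\eqref{eq_key} is the same for all $(i,k)$-faces; denote it by~$e_{ki}$. As a function of~$x_k$ near~$P$, the function~$x_i$ continues analytically to the upper half-plane. The continuation is holomorphic at infinity, and its value $x_i^*$ there is real. For every $(i,k)$-face the affine function~$\xi_i$ takes the value $-e_{ki}$ at~$x_i^*$, and
\begin{equation}\label{eq_estar}
e_{ki}=\sign\bigl(x_i(P)-x_i^*\bigr).
\end{equation}
\end{lem}

\begin{proof}
The branch of $\sqrt{q_F(x)}$ that is positive on $(m_F,M_F)$ continues to the upper half-plane. It is meromorphic at infinity and asymptotic to $-\sqrt{-1}\,x$ there. So \eqref{eq_key} gives the continuation of~$x_i$ and shows that $\xi_i\to-e$. Since $\xi_i$ is increasing in~$x_i$ and $|\xi_i(P)|<1$, we get $e=\sign(x_i(P)-x_i^*)$. The right-hand side does not depend on the face.
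\end{proof}

For a ridge~$F$ of type~$k$, let $J(F)=\{i\mid\bb_i\in F\}$, and put
$$
\chi_k(F)=\prod_{i\in J(F)}e_{ki}.
$$
By Lemma~\ref{lem_signs}, $\sign\sin\psi_F=\pm\chi_k(F)$ with a sign independent of~$F$. Hence $P$ is convex along~$E_k$ if and only if $e_{ki}=1$ for all $i\ne k$.

\begin{lem}\label{lem_four}
There are functions $\chi',\chi''$ with values $\pm1$ on the set of ridges of type~$k$ such that $m_F$ depends only on~$\chi'(F)$, $M_F$ depends only on~$\chi''(F)$, and the following holds. If $\chi$ is the function~$\chi_k$ at some generic position of the complete flexion, then so are $\chi\chi'$, $\chi\chi''$, and $\chi\chi'\chi''$.
\end{lem}

\begin{proof}
By~\eqref{eq_key}, the functions $\sqrt{q_{G\ba_i}q_{G\bb_i}}$ and~$x_i$ generate the same extension of the field $\R(x_k)$. So the set of simple roots of $q_{G\ba_i}q_{G\bb_i}$ is the same for all $(i,k)$-faces~$G$. All numbers $m_F$ are smaller than all numbers~$M_F$. Therefore, for a given~$i$, either $m_{G\ba_i}=m_{G\bb_i}$ for all~$G$, or $\{m_{G\ba_i},m_{G\bb_i}\}$ is a two-element set independent of~$G$. Let $L$ be the set of indices~$i$ of the second kind. Then $m_F$ takes at most two values, and it depends only on $\chi'(F)=(-1)^{|J(F)\cap L|}$. Define $\chi''$ in the same way from the numbers~$M_F$.

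When the flexion passes through $x_k=m_k$, the sine of~$\psi_F$ changes sign exactly for the ridges with $m_F=m_k$. So $e_{ki}$ changes sign exactly for $i\in L$, and $\chi_k$ is multiplied by~$\chi'$. Similarly, it is multiplied by~$\chi''$ at $x_k=M_k$, and it changes nowhere else. By~\eqref{eq_t} these two events alternate.
\end{proof}

\section{Embedded positions}\label{sec_embed}

Consider linear dependences $\sum_j(\alpha_j\ba_j+\beta_j\bb_j)=0$. Call an index~$j$ \textit{double} if $\alpha_j\beta_j\ne0$. Call a non-trivial dependence a \textit{crossing} if $\alpha_j\beta_j\le0$ for all~$j$, that is, if its positive part and its negative part are each supported on a face. A cross-polytope is embedded if and only if it has no crossing.

Let $P$ be a generic position of a complete flexion. For an $(i,k)$-face~$G$, the vertices of~$G$ and $\ba_i,\bb_i,\ba_k,\bb_k$ satisfy a unique non-trivial dependence up to a factor. It projects to~\eqref{eq_cramer}, so for this dependence
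\begin{equation}\label{eq_dep}
\sign(\alpha_i\beta_i)=e_{ki},\qquad\sign(\alpha_k\beta_k)=e_{ik}.
\end{equation}

\begin{lem}\label{lem_local}
The position $P$ is embedded if and only if there are no $i\ne k$ with $e_{ik}=e_{ki}=-1$.
\end{lem}

\begin{proof}
Such a pair gives a crossing by~\eqref{eq_dep}. Conversely, take a crossing~$w$ with the least possible number~$d$ of double indices. Then $d\ge2$, since in a generic position the vertices of two adjacent facets are linearly independent.

Choose both vertices of each double index and one vertex of each other index, so that the chosen set contains the support of~$w$. The dependences among these $n+d$ vectors form a space of dimension at least $d-1$. If $d\ge3$, join $w$ to~$-w$ in this space by a path avoiding zero. At the first point where one of the $2d$ coefficients with double indices vanishes, we get a crossing with fewer double indices. So $d=2$, and \eqref{eq_dep} applies to~$w$.
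\end{proof}

Put $s_k=\sign x_k'$, the derivative being taken at~$P$. Fix the coefficients of the dependence in~\eqref{eq_dep}. The function $\bigl|\sum_j(\alpha_j\ba_j(t)+\beta_j\bb_j(t))\bigr|^2$ has a minimum at~$P$, whence $x_i'\alpha_i\beta_i+x_k'\alpha_k\beta_k=0$. Thus
\begin{equation}\label{eq_skew}
e_{ki}s_i=-e_{ik}s_k.
\end{equation}
Write $k\prec i$ if $e_{ki}=s_i$. By~\eqref{eq_skew}, exactly one of the relations $k\prec i$ and $i\prec k$ holds.

Replacing $\ba_j$ or~$\bb_j$ by its antipode gives another complete flexion. It reverses~$s_j$ and, by~\eqref{eq_dep}, all the signs~$e_{kj}$, $k\ne j$, and it keeps the other signs. So it does not change the relation~$\prec$.

\begin{lem}\label{lem_order}
The relation $\prec$ is a linear order.
\end{lem}

\begin{proof}
Suppose that three indices form a cycle. If $n>3$, take the link of a face with one vertex of each of the other indices. It is a generic flexible octahedron in~$\bS^3$ with the same signs $e_{ki}$ and~$s_i$. So we may assume that $n=3$. Replacing vertices by antipodes, we may also assume that $s_1=s_2=s_3=1$. Then $k\prec i$ means that $e_{ki}=1$.

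Let $(t_-,t_+)$ be the maximal interval of generic positions of the complete flexion that contains~$P$. All $x_k$ increase on it, so the sets
$$
S_-=\{k\mid x_k(t_-)=m_k\},\qquad S_+=\{k\mid x_k(t_+)=M_k\}
$$
are non-empty. Let $k\in S_-$ and $i\notin S_-$. At~$t_-$ some ridge of type~$k$ has the angle~$\pi$. By symmetry we may take it to be~$G\ba_i$, where $G$ is an $(i,k)$-face. In the link of~$G$ we then have $B+\kappa D\in\R A$ with $\kappa>0$, and so $[ABC]=\kappa[CDA]$. Both determinants are non-zero at~$t_-$, since $i\notin S_-$. Hence $e_{ik}=1$ on $(t_-,t_+)$, that is, $i\prec k$. The same argument with the angle~$0$ and $\kappa<0$ shows that $k\prec i$ whenever $k\in S_+$ and $i\notin S_+$. Since $\prec$ is a cycle, it follows that $S_-=S_+=\{1,2,3\}$.

Thus the Gram matrix of the vertices has zero derivative at~$t_\pm$. If the vertices spanned~$\R^4$ there, their velocities would form an infinitesimal rotation fixing a facet, and so would vanish. This contradicts Lemma~\ref{lem_complete}. Therefore both positions lie in hyperplanes, and all sines vanish at~$t_\pm$. By~\eqref{eq_cos}, $m_F=m_k$ and $M_F=M_k$ for all ridges of type~$k$ and all~$k$.

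Now \eqref{eq_key} shows that the $x_j$ are rational functions of one another, hence fractional linear ones. The same is true of the functions $y_j=(x_j-m_j)/(M_j-x_j)$, which increase from $0$ to~$\infty$ on $(t_-,t_+)$. Consequently $y_j=\rho_jy_1$ with constants $\rho_j>0$. At $x_k=\infty$ we have $y_k=-1$ and $y_i=-\rho_i/\rho_k$. The values $y_i\in(-1,0)$ correspond to $x_i<m_i$, and the values $y_i<-1$ to $x_i>M_i$. By~\eqref{eq_estar}, $k\prec i$ if and only if $\rho_i<\rho_k$. This relation has no cycle, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_pos}]
Number the diagonals so that $1\prec2\prec\dots\prec n$. For each of the cross-polytopes~$P'$ we then have
$$
e_{ki}=s_i\quad\text{if }i>k,\qquad e_{ki}=-s_i\quad\text{if }i<k.
$$
By Lemma~\ref{lem_local}, $P'$ fails to be embedded if and only if $s_k=1$ and $s_i=-1$ for some $k<i$. So (i) is equivalent to $s_1\le\dots\le s_n$, which is~(iii). Next, $P'$ is convex along~$E_k$ if and only if $s_i=-1$ for $i<k$ and $s_i=1$ for $i>k$. Such a~$k$ exists if and only if $s_1\le\dots\le s_n$. This proves the equivalence.

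There are $n+1$ non-decreasing sequences of signs, and each arises from $2^n$ replacements. Replacing both $\ba_j$ and~$\bb_j$ keeps the sequence, and moves $\bb_j$ to the other side of the hyperplane $\spa(\ba_1,\dots,\ba_n)$. So we can arrange that some linear functional vanishes at all~$\ba_j$ and is positive at all~$\bb_j$. Adding a small multiple of a functional positive at all~$\ba_j$, we see that $P'$ lies in an open hemisphere.
\end{proof}

\section{Flat equators}

Let $V(F)$ be the $(n-2)$-dimensional volume of a ridge~$F$. For $n=2$ we put $V(F)=1$ and $\sigma_0=2$.

\begin{prop}\label{prop_flat}
Let $P$ be a generic position of a complete flexion. If $P$ is convex along~$E_k$, then $E_k$ is round. Otherwise $\sum_{F\subset E_k}\chi_k(F)V(F)=0$. In both cases
\begin{equation}\label{eq_flat}
\sum_{F\subset E_k}\chi_k(F)V(F)=\frac{\sigma_{n-2}}{2^{n-1}}\sum_{F\subset E_k}\chi_k(F).
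\end{equation}
\end{prop}

\begin{proof}
The case $n=2$ is trivial, so let $n\ge3$. Continue the Gram matrix of all vertices to the upper half-plane of~$x_k$, using Lemma~\ref{lem_signs}. Its rank remains at most $n+1$. Write it as
$$
\begin{pmatrix}\Gamma&N\\ N^{\mathsf T}&Q\end{pmatrix},\qquad Q=\begin{pmatrix}1&x_k\\ x_k&1\end{pmatrix},
$$
where $N$ is constant. The matrix $\Gamma-NQ^{-1}N^{\mathsf T}$ has rank at most $n-1$, and $Q^{-1}\to0$ as $x_k\to\infty$. So the limit~$\Gamma^*$ of~$\Gamma$ is a real symmetric matrix of rank at most $n-1$. It contains the Gram matrix of a ridge, which is positive definite of size $n-1$. Hence $\Gamma^*$ is the Gram matrix of unit vectors $\ba_i^*,\bb_i^*\in\R^{n-1}$, $i\ne k$.

These vectors define a map $f\colon E_k\to\bS^{n-2}$ that is isometric on every ridge. For an $(i,k)$-face~$G$, the projections of $\ba_i^*$ and~$\bb_i^*$ to the orthogonal complement of~$f(G)$ make an angle with cosine $\xi_i(x_i^*)=-e_{ki}$. So $f$ folds along~$G$ exactly when $e_{ki}=-1$. For suitable orientations, $f$ therefore has the sign $\chi_k(F)$ on~$F$, and
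$$
\sum_{F\subset E_k}\chi_k(F)V(F)=\sigma_{n-2}\deg f.
$$

Every dependence $\sum_{i\ne k}(\alpha_i\ba_i^*+\beta_i\bb_i^*)=0$ satisfies
\begin{equation}\label{eq_psd}
2\sum_{i\ne k}\bigl(x_i(P)-x_i^*\bigr)\alpha_i\beta_i=\Bigl|\sum_{i\ne k}(\alpha_i\ba_i+\beta_i\bb_i)\Bigr|^2\ge0,
\end{equation}
where the vertices on the right are those of~$P$. By~\eqref{eq_estar}, the coefficient of $\alpha_i\beta_i$ on the left has the sign~$e_{ki}$.

Suppose that all $e_{ki}=1$. If $\alpha_i\beta_i\le0$ for all~$i$, then \eqref{eq_psd} forces all these products to vanish. The dependence is then supported on a ridge, and so it is trivial. Thus $f$ is an injective map between $(n-2)$-spheres, hence a homeomorphism. So $E_k$ is round, and both sides of~\eqref{eq_flat} equal~$\sigma_{n-2}$.

Suppose that $e_{kl}=-1$ for some~$l$. As in~\cite[Lemma~7.1]{Gai15a}, we show that $f$ misses the point~$-\bb_l^*$. Otherwise there is a dependence with non-negative coefficients in which $\beta_l>0$ and $\alpha_i\beta_i=0$ for all $i\ne l$. Then \eqref{eq_psd} gives $\alpha_l=0$. So this non-trivial dependence is supported on a ridge, which is impossible. Thus $\deg f=0$. Also $\sum_F\chi_k(F)=\prod_{i\ne k}(1+e_{ki})=0$.
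\end{proof}

\section{Volumes}

We use Schl\"afli's formula for the generalized oriented volume~\cite[Sect.~7.4]{Gai15a}:
$$
\dd\CV=\frac1{n-1}\sum_FV(F)\,\dd\psi_F.
$$

\begin{proof}[Proof of Theorem~\ref{thm_class}]
At a generic position, \eqref{eq_cos} gives
\begin{equation}\label{eq_dpsi}
\frac{\dd\psi_F}{\dd x_k}=\pm\frac{\chi_k(F)}{\sqrt{q_F(x_k)}}
\end{equation}
for the ridges of type~$k$, with a sign independent of~$F$. By Lemma~\ref{lem_four}, $q_F$ depends only on $\chi'(F)$ and~$\chi''(F)$. So, as a function of~$F$, the right-hand side of~\eqref{eq_dpsi} is a linear combination of $\chi_k$, $\chi_k\chi'$, $\chi_k\chi''$, and $\chi_k\chi'\chi''$. Each of these four functions occurs at some generic position, and so satisfies~\eqref{eq_flat}. Therefore
$$
\sum_{F\subset E_k}V(F)\,\dd\psi_F=\frac{\sigma_{n-2}}{2^{n-1}}\sum_{F\subset E_k}\dd\psi_F.
$$
Summing over~$k$ and using $\sigma_n=2\pi\sigma_{n-2}/(n-1)$, we obtain~\eqref{eq_girard} at generic positions, and hence everywhere.

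Suppose that no position is embedded. By Theorem~\ref{thm_pos}, no generic position is convex along an equator. Then each of the four functions above has zero sum over the ridges of~$E_k$. So $\sum_{F\subset E_k}\dd\psi_F=0$ for all~$k$, and $\CV$ is constant.

Suppose that some position is embedded. Then so is some generic position~$P$, and by Theorem~\ref{thm_pos} it is convex along an equator~$E_k$. This equator is round by Proposition~\ref{prop_flat}. It remains to show that $\Psi=\sum_F\dd\psi_F/\dd x_k$, the sum over all ridges, is not identically zero near~$P$. Continue all the summands, as algebraic functions of~$x_k$, along a path to infinity in the upper half-plane that avoids their singularities.

By~\eqref{eq_dpsi} with $\chi_k=1$, the ridges of type~$k$ contribute $\pm2^{n-1}\sqrt{-1}\,x_k^{-1}(1+o(1))$. For a ridge~$F$ of type $i\ne k$, we have
$$
\Bigl(\frac{\dd\psi_F}{\dd x_k}\Bigr)^2=\frac{(\dd x_i/\dd x_k)^2}{q_F(x_i)}\,.
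$$
The non-constant function $x_i-x_i^*$ has a zero of some order $p\ge1$ at infinity. So the numerator has a zero of order $2p+2$ there. The roots of~$q_F$ are simple, so the denominator has a zero of order at most~$p$. Hence $\dd\psi_F/\dd x_k=O(|x_k|^{-3/2})$. Thus $\Psi\not\equiv0$, and $\CV$ is non-constant by~\eqref{eq_girard}.
\end{proof}

\section{The smallest embedded flexible cross-polytopes}

\subsection{Lower bounds}
The following lemma is due to B\"or\"oczky~\cite{Bor87}. We recall its proof, since we need the equality case.

\begin{lem}\label{lem_bor}
Among the $d$-simplices in a closed ball of radius $r<\pi/2$ in~$\bS^d$, $d\ge1$, the regular inscribed ones, and only they, have the largest volume.
\end{lem}

\begin{proof}
A simplex of the largest volume exists by compactness. Project centrally to the tangent space at the centre of the ball. Simplices go to simplices, and the volume has the density $(1+|y|^2)^{-(d+1)/2}$, which strictly decreases with~$|y|$. Apply Steiner symmetrization in the hyperplane through the origin orthogonal to an edge. The result is a simplex in the same ball, and it has a larger volume unless the original simplex was symmetric in this hyperplane. So an extremal simplex has all these symmetries, each of which interchanges two vertices and fixes the others. It is therefore regular and centred at the origin, and by extremality it is inscribed.
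\end{proof}

\begin{prop}\label{prop_size}
Let $P$ be a cross-polytope in~$\bS^n$, $n\ge3$, with a round equator. Then $P$ has an edge of length at least~$\pi/2$, and $P$ lies in no ball of radius less than~$r_n$. If $P$ is embedded, then it lies in no closed ball of radius~$r_n$.
\end{prop}

\begin{proof}
Let $E_k$ be round, and mark the images of its vertices in~$\bS^{n-2}$ by stars. Take $i\ne k$. The point $-\ba_i^*$ lies in the image of some ridge~$F$, so $\ba_i^*+\sum_{\bv\in F}\mu_{\bv}\bv^*=0$ with $\mu_{\bv}\ge0$. Since $n\ge3$, the ridge~$F$ has a vertex~$\bv_0$ of index other than~$i$. It is joined by edges to~$\ba_i$ and to the other vertices of~$F$. Taking the scalar product with~$\bv_0^*$, we see that these edges cannot all be shorter than~$\pi/2$.

Let $P$ lie in the closed ball with centre~$\bo$ and radius $r\le r_n$. The great sphere of a ridge~$F$ meets this ball in a ball of radius at most~$r$, with equality only if $\bo\in\spa F$. The regular simplex of circumradius~$r_n$ in~$\bS^{n-2}$ has orthonormal vertices and volume $\sigma_{n-2}/2^{n-1}$. So $V(F)\le\sigma_{n-2}/2^{n-1}$ by Lemma~\ref{lem_bor}. The volumes of the $2^{n-1}$ ridges of~$E_k$ add up to~$\sigma_{n-2}$, so equality holds for all of them. Hence $r=r_n$, and the vertices of each of these ridges have the sum $\sqrt{n-1}\,\bo$. Comparing adjacent ridges, we get $\ba_i=\bb_i$ for all $i\ne k$, so $P$ is not embedded.
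\end{proof}

Together with Theorem~\ref{thm_class}, this shows that the volume is constant along every complete flexion with all edges shorter than~$\pi/2$, provided that $n\ge3$.

\begin{proof}[Proof of Theorem~\ref{thm_main}\textup{(i)}]
Let $P=P_{u_0}$. By Proposition~\ref{prop_few}, it remains to treat cross-polytopes. That proposition applies at every $u$ near~$u_0$, so near~$u_0$ no function~$x_k$ is constant on a subinterval. By~\eqref{eq_cos}, there are generic embedded positions~$P_u$ with $u$ arbitrarily close to~$u_0$. By Theorem~\ref{thm_class}, the volume is non-constant along their complete flexions, and by analyticity it is non-constant on every arc of them. So $\CV(P_u)$ is non-constant in every neighbourhood of~$u_0$. Moreover, one of the equators is round. This property depends only on the edge lengths, so Proposition~\ref{prop_size} applies to~$P$.
\end{proof}

\subsection{Cross-polytopes of the simplest type}
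We recall Gaifullin's construction~\cite[Sect.~3]{Gai15a}. Take linearly independent unit vectors $\bn_1,\dots,\bn_n\in\R^{n+1}$, and put $g_{ij}=\langle\bn_i,\bn_j\rangle$. Let $\bc_1,\dots,\bc_n$ be the dual basis of their span, and let $\bm$ be a unit vector orthogonal to it. Take numbers $0<\lambda_1<\dots<\lambda_n$ and signs $\eta_i=\pm1$. Put $\varphi_i=2\arctan(\lambda_iu)$ and
\begin{gather*}
h_{ii}=1,\qquad h_{ij}=\frac{2\lambda_i(\lambda_ig_{ij}-\lambda_j)}{\lambda_i^2-\lambda_j^2}\quad(i\ne j),\\
\bd_i(u)=\sum_jh_{ij}\bc_j+(\cos\varphi_i-1)\bn_i+\sin\varphi_i\,\bm,\qquad
\ba_i=\frac{\eta_i\bc_i}{|\bc_i|}\,,\qquad\bb_i(u)=\frac{\bd_i(u)}{|\bd_i(u)|}\,.
\end{gather*}
In the notation of~\cite{Gai15a}, $s_i=\eta_i$ and $s_i'=1$. The lengths $|\bd_i(u)|$ and all edge lengths are independent of $u\in\overline\R$. This follows from the identities
$$
h_{ij}+h_{ji}=2g_{ij},\qquad\lambda_j^2h_{ij}+\lambda_i^2h_{ji}=2\lambda_i\lambda_j.
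$$
The first identity also shows that the matrix $(h_{ij})$ has positive definite symmetric part. So its principal minors are non-zero, and all facets are non-degenerate. It also gives
\begin{equation}\label{eq_ends}
\bd_i(0)=\sum_jh_{ij}\bc_j,\qquad\bd_i(\infty)=-\sum_jh_{ji}\bc_j.
\end{equation}

\begin{lem}\label{lem_simplest}
For $u\ne0,\infty$, this cross-polytope is embedded if and only if $\eta_1\le\dots\le\eta_n$.
\end{lem}

\begin{proof}
Each $x_i$ is an increasing affine function of $\eta_i\cos\varphi_i$. So $x_i'\ne0$ for $u\ne0,\infty$, and by~\eqref{eq_cos} these positions are generic. The value $x_k=\infty$ corresponds to $u^2=-\lambda_k^{-2}$. There $\cos\varphi_i=(\lambda_k^2+\lambda_i^2)/(\lambda_k^2-\lambda_i^2)$, which is greater than~$1$ for $i<k$ and less than~$-1$ for $i>k$. By~\eqref{eq_estar}, $e_{ki}=-\eta_i$ for $i<k$ and $e_{ki}=\eta_i$ for $i>k$. Now apply Lemma~\ref{lem_local}.
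\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_delta}]
Up to rotations of the sphere, the family of~\cite[Theorem~1.1]{Gai15a} is the one with all $\eta_i=-1$. It is embedded for $u=0$ by that theorem, and for all other finite~$u$ by Lemma~\ref{lem_simplest}. By~\cite[Theorem~7.8]{Gai15a}, its volume is $\sigma_n/2-(\sigma_n/\pi)\arctan(\lambda_nu)$, which gives the second assertion. Finally, every complete flexion reaches $x_1=M_1$. There some dihedral angle is zero, and two facets overlap.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}\textup{(ii)}]
Take $\eta_1=\dots=\eta_{n-1}=-1$ and $\eta_n=1$. By Lemma~\ref{lem_simplest}, $P_u$ is embedded for $u\ne0,\infty$.

To place $P_u$ in an open hemisphere, it is enough to find a vector whose scalar products with all~$\bb_i$ are positive and with all~$\ba_i$ are non-negative; we then perturb it as in the proof of Theorem~\ref{thm_pos}. For $u\ne0,\infty$ take $\sign(u)\,\bm$. For $u=0$ take~$\bn_n$, and for $u=\infty$ take~$-\bn_1$. The last two choices work by~\eqref{eq_ends}, because $h_{ij}>0$ whenever $i\le j$.

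Now fix a small $\theta>0$. Let $g_{n-1,n}=\cos\theta$, and let the other pairs of vectors~$\bn_i$ be orthogonal. Then $\ba_1,\dots,\ba_{n-1}$ are orthonormal, $|\bc_{n-1}|=|\bc_n|$, and $\langle\ba_{n-1},\ba_n\rangle=\cos\theta$. For $0<\tau<1$ put
$$
\lambda_i=\tau^{\,n-1-i}\quad(i\le n-1),\qquad\lambda_n=\frac1{\cos\theta}\,.
$$
Then $h_{n,n-1}=0$ and $h_{n-1,n}=2\cos\theta$, and all other off-diagonal entries~$h_{ij}$ tend to zero as $\tau\to0$. By~\eqref{eq_ends},
$$
\bb_i(\infty)\to\ba_i\quad(i\le n-1),\qquad\bb_n(\infty)\to2\cos\theta\,\ba_{n-1}-\ba_n.
$$
The last point is at distance~$\theta$ from~$\ba_{n-1}$.

So, for small~$\tau$ and all sufficiently large~$|u|$, every vertex of~$P_u$ is at distance less than~$2\theta$ from one of the points $\ba_1,\dots,\ba_{n-1}$. These points are at distance~$r_n$ from $(\ba_1+\dots+\ba_{n-1})/\sqrt{n-1}$. Hence $P_u$ lies in a ball of radius $r_n+2\theta<\pi/2$, and its edges are shorter than $\pi/2+4\theta$. It remains to take $\theta<\varepsilon/4$.
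\end{proof}

\end{document}
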